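\documentclass[10pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\ol}{\overline}
\newcommand{\ul}{\underline}
\newcommand{\dbE}{\mathbb{E}}
\newcommand{\dbF}{\mathbb{F}}
\newcommand{\dbP}{\mathbb{P}}
\newcommand{\dbQ}{\mathbb{Q}}
\newcommand{\dbR}{\mathbb{R}}
\newcommand{\dbS}{\mathbb{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cP}{\mathcal{P}}
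\newcommand{\UC}{\mathrm{UC}_b}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ch}{\textsc{h}}

\title{\bf A short proof of the existence of a value for zero--sum
path--dependent stochastic differential games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Possama\"i, Touzi and Zhang identified the value of a zero--sum path--dependent
game in weak formulation with the viscosity solution of its Isaacs equation,
assumed to be unique. We give a short proof, under the same hypotheses on the
data, which needs no dynamic programming principle for the game. A backward
induction involving only the Hamiltonian decreases to a viscosity solution, and
its approximate minimisers provide nearly optimal feedback controls. The
original statement requires a correction. It relies on the lower value being at
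most the upper value, and we show by an example that this inequality, and the
conclusion with it, can fail when some pairs of controls have no weak solution.
We prove the conclusion in every case where the inequality holds, and show that
it does hold if each admissible control can be played against the simple
controls of the opponent.
\end{abstract}

\section{Introduction}

Since the work of Fleming and Souganidis \cite{FS}, the usual route to the value
of a stochastic differential game has been to establish a dynamic programming
principle for the upper and lower values, to derive the two Isaacs equations
from it, and to conclude by uniqueness. In \cite{FS} one player uses a strategy
against the control of the other. Symmetric games, where both players use
feedback controls, were solved by Hamad\`ene and Lepeltier \cite{HL} by means of
backward SDEs when only the drift is controlled. For controlled volatility and
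simple controls, they were studied by Pham and Zhang \cite{PZ} in the
path--dependent case, and by S\^irbu \cite{Sirbu} in the Markovian one.

\vspace{0.5em}
Possama\"i, Touzi and Zhang \cite{PTZ} allowed for general feedback controls and
for all weak solutions of the state equation. Their main theorem,
\cite[Theorem 3.6]{PTZ},\footnote{All references to \cite{PTZ} are to the arXiv
version of August 2018. We have not compared it with the journal text.} asserts
that the path--dependent Isaacs equation has a bounded uniformly continuous
viscosity solution, and that if this solution is unique then it is the value of
the game. The proof follows the route above, and its principal step is the
dynamic programming principle for a game where the first player is confined to
simple controls. We know of no other proof of this theorem. The later works of
Moon \cite{Moon} and of Tang and Zhou \cite{TZ} on path--dependent games concern
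strategies against controls.

\vspace{0.5em}
The purpose of this paper is to give a shorter argument. For each constant
$p=(z,\gamma)$, thought of as a guess for the first two derivatives of the
solution, we introduce an upper and a lower expectation, $\ol S^p$ and
$\ul S^p$, with a running reward built from the Hamiltonian. Everything rests on
the elementary inequality
\[
\ul S^{p}\le \ol S^{p'}\quad\mbox{for all } p \mbox{ and } p'.
\]
It shows that the function obtained by minimising $\ol S^{p'}$ over $p'$ at each
step of a time grid lies between $\ul S^p$ and $\ol S^p$. This two--sided bound
gives at once the monotonicity under refinement of the grid, the regularity in
time, and both viscosity inequalities. The controls appear only afterwards, in a
one--step estimate. We never condition or concatenate controls, and we never
consider the game at a positive initial time. Apart from It\^o's formula, the
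proof uses only the tightness of semimartingale laws with bounded
characteristics and their stability under conditioning and pasting.

\vspace{0.5em}
One point of the statement has to be repaired. It is asserted without proof in
\cite[Section 3.1]{PTZ} that the lower value never exceeds the upper value, and
this is used in the last line of the proof of their theorem. With the admissible
controls of \cite{PTZ} it can fail, because a player may leave the state
equation without a solution unless the opponent plays badly. Example
\ref{eg-order} satisfies all the hypotheses of \cite[Theorem 3.6]{PTZ} and has
no value, so that the second half of that theorem is false if read literally.
Our main result, Theorem \ref{thm-main}, proves the first half as it stands, and
the second half whenever the two values are correctly ordered, that is, whenever
it is true. It also gives a condition on the controls which guarantees the
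correct order. The other results of \cite{PTZ} are not considered here.

\vspace{0.5em}
The ingredients have well--known antecedents. Writing a Hamiltonian as a
min--max of affine functions is classical, see Evans and Souganidis \cite{ES}.
Our scheme is closest to the game of Kohn and Serfaty \cite{KS}, itself related
to \cite{CSTV}, in which one player announces $(z,\gamma)$ and the other chooses
an increment; here the second player chooses a semimartingale law. Monotone
limits along refined grids are used by Friedman \cite{Friedman} and Nisio
\cite{Nisio}. The two--sided bound is a second--order analogue of Subbotin's
definition of minimax solutions \cite{Subbotin}; see Bayraktar and Keller
\cite{BK} for path--dependent equations, and Keller \cite{Keller} for a related
approach to second--order Bellman equations. Playing against a substitute for
the gradient during one time step goes back to Krasovskii and Subbotin
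\cite{KrS}. Finally, we take from \cite{PZ,PTZ} the use of simple controls, and
the way in which uniqueness links the two players.

\vspace{0.5em}
Section \ref{sect-game} describes the game and the example, Section
\ref{sect-main} states the theorem, and Section \ref{sect-proof} contains its
whole proof. The Appendix concerns only the example.

\vspace{0.5em}
\noindent{\bf Notations:} Let $\Omega:=\{\omega\in C([0,T];\dbR^d):\omega_0=0\}$,
with canonical process $X$, canonical filtration $\dbF=(\cF_t)_{t\le T}$, and
seminorms $\|\omega\|_t:=\sup_{r\le t}|\omega_r|$. On
$\Theta:=[0,T]\times\Omega$, whose points are written $\theta=(t,\omega)$, we use
$d_\infty(\theta,\theta'):=|t-t'|+\|\omega_{\cdot\wedge t}-\omega'_{\cdot\wedge t'}\|_T$.
The spaces $\UC(\Theta)$ and $\UC(\cF_t)$ consist of the bounded functions on
$\Theta$ and on $\Omega$ which are uniformly continuous for $d_\infty$ and for
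$\|\cdot\|_t$, respectively. For a random variable $\phi$ and a process $Y$, we
set
\[
(\omega\otimes_t\omega')_r:=\omega_{r\wedge t}+\omega'_{(r-t)^+},\qquad
\phi^\theta(\omega'):=\phi(\omega\otimes_t\omega'),\qquad
Y^\theta_r(\omega'):=Y_{t+r}(\omega\otimes_t\omega').
\]
Let $\dbS^d$ be the space of symmetric $d\times d$ matrices. For
$p=(z,\gamma)$ and $p'=(z',\gamma')$ in $\dbR^d\times\dbS^d$, we write
$p\cdot p':=z\cdot z'+\Tr[\gamma\gamma']$, $|p|^2:=p\cdot p$, and
$q^p(x):=z\cdot x+\frac12x\cdot\gamma x$.

\section{Formulation of the game and an example}
\label{sect-game}

\subsection{Feedback controls and weak solutions}

Player $i\in\{0,1\}$ chooses actions in a non--empty subset $A_i$ of a Euclidean
space, and $A:=A_0\times A_1$. The following conditions, which are
\cite[Assumptions 3.1 and 3.5]{PTZ}, are always in force.

\begin{assumption}\label{assum}
The maps $(b,\sigma):[0,T]\times A\to\dbR^d\times\dbS^d$ and
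$f:\Theta\times A\to\dbR$ are bounded and jointly measurable. They are uniformly
continuous in $t$ and in $\theta$ respectively, uniformly in $a\in A$. Moreover,
$\xi\in\UC(\cF_T)$.
\end{assumption}

Thus $\sigma$ may degenerate, the sets $A_i$ need not be compact, and no
continuity in $a$ is required. A control of Player $i$ is an
$\dbF$--progressively measurable $A_i$--valued process $\alpha^i$. For a pair
$\alpha=(\alpha^0,\alpha^1)$, let $\cP(\alpha)$ be the set of laws on $\Omega$
under which $X-\int_0^\cdot b(r,\alpha_r)\dd r$ is a martingale with quadratic
variation $\int_0^\cdot\sigma^2(r,\alpha_r)\dd r$. Player $0$ minimises, and
Player $1$ maximises,
\[
J(\alpha,\dbP):=\dbE^\dbP\bigg[\xi+\int_0^Tf_r(\alpha_r)\dd r\bigg],
\qquad \dbP\in\cP(\alpha).
\]
Since $\cP(\alpha)$ may be empty, we distinguish three classes of controls.

\begin{definition}\label{defn-controls}
{\rm (i)} A control is simple if, for some grid $0=t_0<\dots<t_m=T$, it is equal
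on each $[t_j,t_{j+1})$ to an $\cF_{t_j}$--measurable random variable with
finitely many values.

{\rm (ii)} A control $\alpha^i$ is playable if $\cP(\alpha)\ne\emptyset$ for
every simple control $\alpha^{1-i}$.

{\rm (iii)} $\cA^i$ is the set of controls $\alpha^i$ such that
$\cP(\alpha)\ne\emptyset$ for at least one control $\alpha^{1-i}$.
\end{definition}

If both controls are simple, the equation
$\dd X_r=b(r,\alpha_r(X))\dd r+\sigma(r,\alpha_r(X))\dd W_r$, with $W$ a Brownian
motion, is solved by direct integration on the successive intervals of a common
grid. Hence simple controls are playable, and playable controls belong to
$\cA^i$.

\vspace{0.5em}
Throughout, $\cB=\cB^0\times\cB^1$ denotes any product of sets of controls which
contain all the simple ones. With $\sup\emptyset:=-\infty$ and
$\inf\emptyset:=+\infty$, the corresponding upper and lower values are
\[
\ol V_0(\cB):=\inf_{\alpha^0\in\cB^0}\sup_{\alpha^1\in\cB^1}
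\sup_{\dbP\in\cP(\alpha)}J(\alpha,\dbP),\qquad
\ul V_0(\cB):=\sup_{\alpha^1\in\cB^1}\inf_{\alpha^0\in\cB^0}
\inf_{\dbP\in\cP(\alpha)}J(\alpha,\dbP).
\]
The values considered in \cite{PTZ} are those of $\cA:=\cA^0\times\cA^1$.

\subsection{A game whose values are in the wrong order}

The usual proof of the inequality
\begin{equation}\label{order}
\ul V_0(\cB)\le\ol V_0(\cB)
\end{equation}
plays two given controls against each other, and this needs a weak solution.

\begin{example}\label{eg-order}
Take $d=1$, $A_0=A_1=[-1,1]$, and
\[
b:=a_0+a_1,\qquad \sigma:=0,\qquad f:=a_1,\qquad \xi:=0.
\]
The constant control $\alpha^1=1$ gives $J=T$ under every weak solution, so that
$\ul V_0(\cA)\ge T$. Now let
$\alpha^0_t:={\bf 1}_{\{X_t\le0\}}-{\bf 1}_{\{X_t>0\}}$. This control is in
$\cA^0$, because the zero path is a solution against $\alpha^1=-1$. For any
$\alpha^1$ and any $\dbP\in\cP(\alpha^0,\alpha^1)$, we have $\dbP$--a.s.
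\[
X_t^2=2\int_0^t\big(\alpha^1_rX_r-|X_r|\big)\dd r\le0,\qquad t\in[0,T].
\]
Hence $X=0$, which forces $\alpha^1=-\alpha^0=-1$, $\dd t\otimes\dbP$--a.e., and
$J=-T$. Therefore
\[
\ol V_0(\cA)\le-T<T\le\ul V_0(\cA).
\]
Yet Assumption \ref{assum} holds, both Hamiltonians \eqref{H} below are equal to
$|z+1|-|z|$, and we check in the Appendix that $T-t$ is the only viscosity
solution of the Isaacs equation in $\UC(\Theta)$.\qed
\end{example}

\section{Main result}
\label{sect-main}

\subsection{The path--dependent Isaacs equation}

Let $\chi_t(a):=\big(b(t,a),\frac12\sigma^2(t,a)\big)$, and define for
$p\in\dbR^d\times\dbS^d$
\begin{equation}\label{H}
h_t(\omega,p,a):=p\cdot\chi_t(a)+f_t(\omega,a),\qquad
\ol H:=\inf_{a_0\in A_0}\sup_{a_1\in A_1}h,\qquad
\ul H:=\sup_{a_1\in A_1}\inf_{a_0\in A_0}h.
\end{equation}
Isaacs's condition is the identity $\ol H=\ul H=:H$, and the Isaacs equation is
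\begin{equation}\label{PPDE}
-\partial_tu-H_t\big(\omega,\partial_\omega u,\partial^2_{\omega\omega}u\big)=0
\quad\mbox{for } t<T,\qquad u_T=\xi.
\end{equation}
For $L>0$, consider the compact set
$K_L:=\{(\beta,m)\in\dbR^d\times\dbS^d:|\beta|\le L,\ m\ge0,\ \Tr[m]\le L\}$. A
law $\dbP$ on $\Omega$ belongs to $\cP_L$ if there is a progressively measurable
$K_L$--valued process $\chi^\dbP=(\beta^\dbP,m^\dbP)$, called its
characteristics, such that $X-\int_0^\cdot\beta^\dbP_r\dd r$ is a
$\dbP$--martingale with quadratic variation $2\int_0^\cdot m^\dbP_r\dd r$. Set
also $\ch_\eps:=\inf\{r:r+\|X\|_r\ge\eps\}\wedge T$. We use the viscosity
solutions of Ekren, Touzi and Zhang \cite{ETZ}, in the form of
\cite[Definition 3.4]{PTZ}.

\begin{definition}\label{defn-viscosity}
Let $u:\Theta\to\dbR$ be continuous and $\theta=(t,\omega)$ with $t<T$. A pair
$(\kappa,p)\in\dbR\times(\dbR^d\times\dbS^d)$ belongs to $\ul\cJ^Lu(\theta)$ if,
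for some $\eps>0$,
\begin{equation}\label{jet}
\dbE^\dbP\big[u^\theta_\tau-\kappa\tau-q^p(X_\tau)\big]\le u(\theta)
\quad\mbox{for all $\dbP\in\cP_L$ and all stopping times
$\tau\le\ch_\eps\wedge(T-t)$.}
\end{equation}
Reversing the first inequality defines $\ol\cJ^Lu(\theta)$. We call $u$ a
$\cP_L$--viscosity solution of \eqref{PPDE} if $u_T=\xi$ and, at every such
$\theta$, the quantity $\kappa+H_t(\omega,p)$ is non--negative on
$\ul\cJ^Lu(\theta)$ and non--positive on $\ol\cJ^Lu(\theta)$. A viscosity
solution is a $\cP_L$--viscosity solution for some $L>0$.
\end{definition}

\subsection{Existence of the value}

\begin{theorem}\label{thm-main}
Let Assumption \ref{assum} and Isaacs's condition hold.

\vspace{0.3em}
\noindent{\rm (i)} Equation \eqref{PPDE} has a viscosity solution
$u\in\UC(\Theta)$.

\vspace{0.3em}
\noindent Suppose in addition that it has no other viscosity solution in
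$\UC(\Theta)$.

\vspace{0.3em}
\noindent{\rm (ii)} For every $\eps>0$ there are simple controls
$\widehat\alpha^0,\widehat\alpha^1$ such that, for all controls
$\alpha^0,\alpha^1$,
\begin{equation}\label{guarantee}
J(\widehat\alpha^0,\alpha^1,\cdot)\le u_0+\eps
\ \mbox{ on }\cP(\widehat\alpha^0,\alpha^1),\qquad
J(\alpha^0,\widehat\alpha^1,\cdot)\ge u_0-\eps
\ \mbox{ on }\cP(\alpha^0,\widehat\alpha^1).
\end{equation}
{\rm (iii)} We have $\ol V_0(\cB)=\ul V_0(\cB)=u_0$ if and only if \eqref{order}
holds. This is the case whenever the controls in $\cB^0$ and $\cB^1$ are
playable.
\end{theorem}

\begin{remark}
(i) The first assertion is \cite[Theorem 3.6 (i)]{PTZ}. The third, with
$\cB=\cA$, is \cite[Theorem 3.6 (ii)]{PTZ} with the inequality \eqref{order},
taken for granted there, made explicit. By Example \ref{eg-order}, it cannot be
omitted.

(ii) Alternatively, the statement of \cite{PTZ} becomes correct word for word if
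$\cA^i$ is replaced by the set of all playable controls. These need not be
simple or continuous, and their weak solutions need not be unique. If $\sigma$
does not depend on $a$ and has a bounded inverse, then every control is playable
by Girsanov's theorem, and no change is needed.
\end{remark}

\section{Backward induction and viscosity property}
\label{sect-proof}

We work with $\ol H$ and Player $0$. Isaacs's condition and uniqueness are used
only at the very end. Fix $L$ such that $\chi_t(a)\in K_L$ for all $(t,a)$. Then
every $\dbP\in\cP(\alpha)$ lies in $\cP_L$, with
$\chi^\dbP_r=\chi_r(\alpha_r)$. Let $\rho$ be a modulus of continuity common to
$\xi$, $f(\cdot,a)$ and $\chi_\cdot(a)$, $a\in A$. As the data are bounded, we
may take $\rho$ concave. Constants denoted by $C$ depend only on $L$, $T$, $d$
and the bounds of the data. By \eqref{H},
\begin{equation}\label{Hreg}
|\ol H_t(\omega,p)|\le C(1+|p|),\qquad
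|\ol H_t(\omega,p)-\ol H_{t'}(\omega',p)|
\le\rho\big(d_\infty(\theta,\theta')\big)+|p|\rho(|t-t'|),
\end{equation}
and the same bounds hold for $h$, uniformly in $a$. Observe that the modulus in
$\omega$ does not depend on $p$.

\vspace{0.5em}
We need three standard properties of $\cP_L$.
\begin{itemize}
\item[(P1)] For $\dbP\in\cP_L$, $t\le s$, and
$\Delta:=\sup_{t\le r\le s}|X_r-X_t|$, the Burkholder--Davis--Gundy and Jensen
inequalities give $\dbE^\dbP[\Delta^4]\le C(s-t)^2$ and
$\dbE^\dbP[\rho(s-t+\Delta)]\le C\rho(\sqrt{s-t})$. By Kolmogorov's criterion,
$\cP_L$ is tight.

\item[(P2)] For $\dbP\in\cP_L$ and $\dbP$--a.e.\ $\omega$, the conditional law
$\dbP^{t,\omega}$ of $X_{(t+\cdot)\wedge T}-X_t$ given $\cF_t$ belongs to
$\cP_L$, and has characteristics $(\chi^\dbP)^{t,\omega}$ on $[0,T-t]$.

\item[(P3)] Let $\dbP\in\cP_L$, and let $\omega\mapsto\dbQ_\omega\in\cP_L$ be
$\cF_t$--measurable with countably many values. The law of
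$\omega\otimes_t\omega'$ under $\dbP(\dd\omega)\dbQ_\omega(\dd\omega')$ belongs
to $\cP_L$. Its characteristics are $\chi^\dbP_r(\omega)$ for $r<t$, and
$\chi^{\dbQ_\omega}_{r-t}(\omega')$ for $r\ge t$.
\end{itemize}
The last two express that martingales remain martingales under conditioning and
pasting, see \cite[Theorems 1.2.10 and 6.1.2]{SV} or \cite[Section 2.2]{ETZstop}.

\subsection{Upper and lower operators}

For $\theta=(t,\omega)$, $s\in[t,T]$, $\phi\in\UC(\cF_s)$ and
$p\in\dbR^d\times\dbS^d$, define
\[
S^{p,\dbP}_{t,s}\phi(\omega):=\dbE^\dbP\bigg[\phi^\theta+
\int_0^{s-t}\big(\ol H^\theta_r(p)-p\cdot\chi^\dbP_r\big)\dd r\bigg],\quad
\ol S^p_{t,s}\phi:=\sup_{\dbP\in\cP_L}S^{p,\dbP}_{t,s}\phi,\quad
\ul S^p_{t,s}\phi:=\inf_{\dbP\in\cP_L}S^{p,\dbP}_{t,s}\phi.
\]
These operators are non--decreasing in $\phi$.

\begin{lemma}\label{lem-S}
Let $t\le r\le s$, and let $\phi\in\UC(\cF_s)$ have modulus $\rho'$.

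\vspace{0.3em}
{\rm (i)} $S^{p,\dbP}_{t,s}\phi$, $\ol S^p_{t,s}\phi$ and $\ul S^p_{t,s}\phi$
belong to $\UC(\cF_t)$, with modulus $\rho'+(s-t)\rho$.

\vspace{0.3em}
{\rm (ii)} $\ul S^p_{t,s}\phi\le\ol S^{p'}_{t,s}\phi$ for all $p$ and $p'$.

\vspace{0.3em}
{\rm (iii)} $\ol S^p_{t,r}\ol S^p_{r,s}\phi\le\ol S^p_{t,s}\phi$ and
$\ul S^p_{t,r}\ul S^p_{r,s}\phi\ge\ul S^p_{t,s}\phi$.
\end{lemma}

\begin{proof}
(i) Use \eqref{Hreg} and
$\|\omega\otimes_tX-\omega'\otimes_tX\|_T=\|\omega-\omega'\|_t$.

\vspace{0.3em}
(ii) Let $k=(\beta,m)$ minimise $(p'-p)\cdot k$ over $K_L$. Then
$h(\cdot,p',a)\ge h(\cdot,p,a)+(p'-p)\cdot k$ for every $a$, so that
\[
\ol H(\cdot,p)-p\cdot k\le\ol H(\cdot,p')-p'\cdot k\quad\mbox{on }\Theta.
\]
The law $\dbP$ of $(\beta v+\sqrt{2m}\,W_v)_{v\le T}$ has constant
characteristics $k$. Hence
$\ul S^p_{t,s}\phi\le S^{p,\dbP}_{t,s}\phi\le S^{p',\dbP}_{t,s}\phi
\le\ol S^{p'}_{t,s}\phi$.

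\vspace{0.3em}
(iii) This is the usual pasting argument. Let $\eps>0$. The sets
$\{S^{p,\dbQ}_{r,s}\phi>\ol S^p_{r,s}\phi-\eps\}$, $\dbQ\in\cP_L$, cover
$\Omega$, and by (i) they are open and belong to $\cF_r$. Since $\Omega$ is
separable, a sequence of them suffices. Let $\dbQ_{\tilde\omega}$ be the law
attached to the first set of the sequence which contains $\tilde\omega$. Given
$\omega\in\Omega$ and $\dbP\in\cP_L$, use (P3) to paste $\dbP$ at time $r-t$ with
the kernel $\omega'\mapsto\dbQ_{\omega\otimes_t\omega'}$. By Fubini's theorem,
the resulting law $\widehat\dbP\in\cP_L$ satisfies
\[
\ol S^p_{t,s}\phi(\omega)\ge S^{p,\widehat\dbP}_{t,s}\phi(\omega)
\ge S^{p,\dbP}_{t,r}\ol S^p_{r,s}\phi(\omega)-\eps.
\]
Take the supremum over $\dbP$ and let $\eps\to0$. For the second inequality,
start from the sets $\{S^{p,\dbQ}_{r,s}\phi<\ul S^p_{r,s}\phi+\eps\}$.
\end{proof}

\subsection{Construction of a viscosity solution}

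Choose finite grids $\{0,T\}\subset\pi_1\subset\pi_2\subset\cdots\subset[0,T]$
whose meshes satisfy $|\pi_n|\to0$ and $\rho(|\pi_n|^{1/2})\le n^{-2}$, and let
$\pi:=\bigcup_n\pi_n$. Define $u^n$ backwards in time by
\begin{equation}\label{scheme}
u^n_T:=\xi,\qquad u^n_t:=\inf_{|p|\le n}\ol S^p_{t,s}u^n_s
\quad\mbox{for $t<T$, where } s:=\min\big(\pi_n\cap(t,T]\big).
\end{equation}
By Lemma \ref{lem-S} (i), $u^n_t$ belongs to $\UC(\cF_t)$ and has modulus
$(1+T-t)\rho$.

\begin{proposition}\label{prop-existence}
The sequence $(u^n)$ decreases to a function $u\in\UC(\Theta)$, which is a
$\cP_L$--viscosity solution of \eqref{PPDE} with Hamiltonian $\ol H$.
\end{proposition}

\begin{proof}
{\it Step 1: the two--sided bound.} We claim that
\begin{equation}\label{bound-n}
\ul S^p_{t,s}u^n_s\le u^n_t\le\ol S^p_{t,s}u^n_s
\quad\mbox{for } |p|\le n,\ s\in\pi_n,\ t\in[0,s].
\end{equation}
This is trivial for $t=s$. If $s$ is the first point of $\pi_n$ after $t$, the
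upper bound holds by definition, and the lower bound by Lemma \ref{lem-S} (ii).
The general case follows from Lemma \ref{lem-S} (iii), by induction on the
number of grid points in $(t,s]$. Taking $p=0$ and $s=T$, we get $|u^n|\le C$.

\vspace{0.3em}
{\it Step 2: convergence.} Let $t$ and $s$ be as in \eqref{scheme}, and suppose
that $u^{n+1}_s\le u^n_s$. Since $s\in\pi_{n+1}$, \eqref{bound-n} gives
\[
u^{n+1}_t\le\inf_{|p|\le n}\ol S^p_{t,s}u^{n+1}_s\le u^n_t.
\]
By backward induction, $(u^n)$ is non--increasing. Its limit $u$ is bounded,
satisfies $u_T=\xi$, and has modulus $(1+T)\rho$ in $\omega$. By Dini's theorem,
$u^n_s\to u_s$ uniformly on compact subsets of $\Omega$. As $\cP_L$ is tight, it
follows that $\sup_{\dbP\in\cP_L}\dbE^\dbP[(u^n_s-u_s)^\theta]\to0$, and thus
\begin{equation}\label{bound}
\ul S^p_{t,s}u_s\le u_t\le\ol S^p_{t,s}u_s
\quad\mbox{for all } p,\ s\in\pi,\ t\in[0,s].
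\end{equation}

{\it Step 3: uniform continuity.} By \eqref{bound} with $p=0$, and (P1),
\[
|u_t(\omega)-u_s(\omega_{\cdot\wedge t})|\le C(s-t)+C\rho(\sqrt{s-t}),
\qquad t\le s\in\pi.
\]
If $d_\infty(\theta,\theta')<\delta$, choose $s\in\pi$ with
$t\vee t'\le s\le(t\wedge t')+\delta$, and apply this estimate at $\theta$ and at
$\theta'$. Since
$|u_s(\omega_{\cdot\wedge t})-u_s(\omega'_{\cdot\wedge t'})|\le(1+T)\rho(\delta)$,
we obtain
$|u(\theta)-u(\theta')|\le C\big(\delta+\rho(\sqrt\delta)+\rho(\delta)\big)$.

\vspace{0.3em}
{\it Step 4: the viscosity property.} Fix $\theta=(t,\omega)$ with $t<T$, a pair
$(\kappa,p)$ with $p=(z,\gamma)$, and $\eps>0$. Let $\delta\downarrow0$ with
$t+\delta\in\pi$, and set $\tau:=\delta\wedge\ch_\eps$. By (P1), It\^o's formula
and \eqref{Hreg}, we have for $\delta\le\eps/2$, uniformly in $\dbP\in\cP_L$,
\begin{gather*}
\dbP[\tau<\delta]\le\dbP\big[\|X\|_\delta\ge\eps/2\big]=O(\delta^2),\qquad
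\dbE^\dbP\bigg[\int_0^\delta\ol H^\theta_r(p)\dd r\bigg]
=\delta\,\ol H_t(\omega,p)+o(\delta),\\
\dbE^\dbP\bigg[q^p(X_\tau)-\int_0^\tau p\cdot\chi^\dbP_r\dd r\bigg]
=\dbE^\dbP\bigg[\int_0^\tau\beta^\dbP_r\cdot\gamma X_r\,\dd r\bigg]
=O(\delta^{3/2}).
\end{gather*}
As $u$ and $\chi^\dbP$ are bounded, these estimates give, again uniformly in
$\dbP$,
\[
S^{p,\dbP}_{t,t+\delta}u_{t+\delta}(\omega)
=\dbE^\dbP\big[u^\theta_\tau-\kappa\tau-q^p(X_\tau)\big]
+\delta\big(\kappa+\ol H_t(\omega,p)\big)+o(\delta).
\]
By \eqref{bound}, the supremum over $\dbP$ of the left--hand side is at least
$u(\theta)$, and its infimum is at most $u(\theta)$. Therefore \eqref{jet}
implies $\kappa+\ol H_t(\omega,p)\ge0$, and the reverse of \eqref{jet} implies
$\kappa+\ol H_t(\omega,p)\le0$.
\end{proof}

\subsection{A verification argument}

\begin{proposition}\label{prop-control}
For each $n$, there is a simple control $\widehat\alpha^0$ such that
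$J(\widehat\alpha^0,\alpha^1,\dbP)\le u^n_0+C/n$ for every control $\alpha^1$
and every $\dbP\in\cP(\widehat\alpha^0,\alpha^1)$.
\end{proposition}

\begin{proof}
Let $t<s$ be consecutive points of $\pi_n$, and $\eps:=(s-t)/n$. For $|p|\le n$
and $a_0\in A_0$, consider the element of $\UC(\cF_t)$
\[
D(p,a_0):=\ol S^p_{t,s}u^n_s-u^n_t
+(s-t)\Big(\sup_{a_1\in A_1}h_t(p,a_0,a_1)-\ol H_t(p)\Big).
\]
Choosing first $p$ by \eqref{scheme} and then $a_0$ by \eqref{H}, we see that the
open sets $\{D(p,a_0)<\eps\}\in\cF_t$ cover $\Omega$. By tightness, finitely many
of them have a union of probability at least $1-\eps$ under every
$\dbP\in\cP_L$. Let $(\widehat p,\widehat a)(\omega)$ be the pair attached to the
first of these sets which contains $\omega$. If there is none, take
$\widehat p=0$ and a fixed action; then $D\le C$. Thus
$(\widehat p,\widehat a)$ is $\cF_t$--measurable, takes finitely many values,
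and
\begin{equation}\label{defect}
\dbE^\dbP\big[D(\widehat p,\widehat a)\big]\le C(s-t)/n
\quad\mbox{for all }\dbP\in\cP_L.
\end{equation}
Setting $\widehat\alpha^0:=\widehat a$ on each such interval $[t,s)$ defines a
simple control.

\vspace{0.3em}
Let $\alpha=(\widehat\alpha^0,\alpha^1)$ and $\dbP\in\cP(\alpha)$. Since
$f_r(\alpha_r)=h_r(\widehat p,\alpha_r)-\widehat p\cdot\chi^\dbP_r$,
\begin{align*}
\dbE^\dbP\bigg[u^n_s+\int_t^sf_r(\alpha_r)\dd r\bigg]
&=\dbE^\dbP\bigg[u^n_s+\int_t^s\big(\ol H_r(\widehat p)
-\widehat p\cdot\chi^\dbP_r\big)\dd r\bigg]
+\dbE^\dbP\bigg[\int_t^s\big(h_r(\widehat p,\alpha_r)
-\ol H_r(\widehat p)\big)\dd r\bigg]\\
&\le\dbE^\dbP\big[u^n_t+D(\widehat p,\widehat a)\big]
+Cn(s-t)\rho(\sqrt{s-t}).
\end{align*}
Indeed, by (P2) the first expectation on the right is at most
$\dbE^\dbP[\ol S^{\widehat p}_{t,s}u^n_s]$. In the second, we replaced $h_r$ and
$\ol H_r$ by $h_t$ and $\ol H_t$, using \eqref{Hreg} and (P1), and then took the
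supremum over $a_1$. By \eqref{defect} and the choice of $\pi_n$, the last line
is at most $\dbE^\dbP[u^n_t]+C(s-t)/n$. It remains to sum over the intervals of
$\pi_n$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm-main}.}
(i) This is Proposition \ref{prop-existence}, since $\ol H=H$.

\vspace{0.3em}
(ii) As $u^n_0\to u_0$, Proposition \ref{prop-control} gives the first half of
\eqref{guarantee}. Now exchange the players and replace $(f,\xi)$ by
$(-f,-\xi)$. The new game satisfies Assumption \ref{assum}, and its upper
Hamiltonian is
\[
\inf_{a_1\in A_1}\sup_{a_0\in A_0}\big\{p\cdot\chi_t(a)-f_t(\omega,a)\big\}
=-\ul H_t(\omega,-p)=-H_t(\omega,-p).
\]
Let $w$ be the solution which Proposition \ref{prop-existence} associates with
it. Since $\ul\cJ^L(-w)=-\ol\cJ^Lw$ and $\ol\cJ^L(-w)=-\ul\cJ^Lw$, the function
$-w$ is a viscosity solution of \eqref{PPDE}. By uniqueness $-w=u$, and
Proposition \ref{prop-control} for the new game gives the second half of
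\eqref{guarantee}.

\vspace{0.3em}
(iii) Since $\widehat\alpha^i\in\cB^i$ and $\eps$ is arbitrary,
\eqref{guarantee} gives $\ol V_0(\cB)\le u_0\le\ul V_0(\cB)$, which proves the
equivalence. Suppose that the controls in $\cB^0$ and $\cB^1$ are playable. For
each $\alpha^0\in\cB^0$ there is then some
$\dbP\in\cP(\alpha^0,\widehat\alpha^1)$, and
$J(\alpha^0,\widehat\alpha^1,\dbP)\ge u_0-\eps$. Hence $\ol V_0(\cB)\ge u_0$. In
the same way $\ul V_0(\cB)\le u_0$, and \eqref{order} holds.\qed

\section{Appendix: uniqueness in Example \ref{eg-order}}

We use the following case of the optimal stopping theorem of Ekren, Touzi and
Zhang \cite[Theorem 3.3]{ETZstop}. It plays no part in the proof of Theorem
\ref{thm-main}.

\vspace{0.5em}
{\it Let $L>0$ and $Y\in\UC(\Theta)$. Define
$Z(\theta):=\sup_{\dbP\in\cP_L}\sup_{\tau\le T-t}\dbE^\dbP[Y^\theta_\tau]$, where
$\tau$ ranges over stopping times, and $\tau^*:=\inf\{t:Z_t=Y_t\}$. Then
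$Z_{\tau^*}=Y_{\tau^*}$ and $Z_0=\sup_{\dbP\in\cP_L}\dbE^\dbP[Y_{\tau^*}]$.}

\vspace{0.5em}
In the example, $\xi=0$ and $H(0)=1$. A viscosity solution in $\UC(\Theta)$
exists by Theorem \ref{thm-main} (i). Let $v\in\UC(\Theta)$ be any
$\cP_L$--viscosity solution, for any $L>0$. We show that $v_t=T-t$.

\vspace{0.5em}
Suppose that $v(\theta_0)>T-t_0$ at some $\theta_0=(t_0,\omega^0)$. Choose $c>1$
such that $Y_t:=v_t-c(T-t)$ is positive at $\theta_0$, and apply the result above
to $Y^{\theta_0}$ on $[0,T-t_0]$. Since $Y_T=0<Z(\theta_0)$, the contact time
cannot be identically equal to $T-t_0$. So $Z(\theta)=Y(\theta)$ at some
$\theta=(t,\omega)$ with $t<T$, which means that
\[
\dbE^\dbP\big[v^\theta_\tau+c\tau\big]\le v(\theta)
\quad\mbox{for all $\dbP\in\cP_L$ and all stopping times }\tau\le T-t.
\]
Thus $(-c,0)\in\ul\cJ^Lv(\theta)$, and $1-c\ge0$, a contradiction. If
$v(\theta_0)<T-t_0$, the same argument with $Y_t:=c(T-t)-v_t$ and a suitable
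$c<1$ gives $(-c,0)\in\ol\cJ^Lv(\theta)$, hence $1-c\le0$, which is again a
contradiction.\qed

\end{document}
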